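\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\DD}{{\cal D}}
\newcommand{\g}{\gamma}
\newcommand{\e}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\vt}{\vartheta}
\newcommand{\res}[2]{\begin{quote}{\bf (#1)} {\it #2}\end{quote}}

\begin{document}

\title{On the Solution and the Reducibility of the Dirac Eigenvalue
Constraints of D=4 Euclidean Supergravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Asking that Dirac eigenvalues be observables of N=1 D=4 Euclidean
supergravity leads to infinitely many primary and secondary constraints. We
solve them on every compact spin manifold without boundary, to all orders in
the gravitino. The bosonic constraints are identities, and the supersymmetric
ones hold if and only if the gravitino vanishes. On shell, sixteen primaries
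are linearly independent on an open dense subset of spacetime, and there they
generate all the other constraints. We also show that a nonzero eigenvalue can
be completed by gravitino terms to an observable, with no constraints, exactly
when the background has no parallel spinor.
\end{abstract}

The Dirac spectrum of a compact Riemannian spin manifold is unchanged by
diffeomorphisms and by rotations of the vierbein. Landi and Rovelli used this
fact to describe Euclidean gravity by means of Dirac eigenvalues \cite{lr}.
Vancea carried their proposal over to N=1 D=4 supergravity, where invariance of
the eigenvalues gives primary constraints on the supermultiplet and secondary
constraints on the eigenspinors \cite{v1,v2}. Whether these equations have
solutions was left open in \cite{v2}. Their compatibility with the geometry of
spacetime was studied in \cite{v2,cv}, and their linear dependency by Pauna and
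Vancea \cite{pv}. The latter authors found some nonlinear relations among the
primaries and argued that the system is irreducible except for special
supersymmetry parameters. For the secondaries they obtained equations for the
coefficients of a possible linear relation, which they did not solve. The
review \cite{av} and the extension to N=2 in \cite{v3} do not solve the
constraints either, and we know of no work that does.

In this letter we give the general solution of both sets of constraints and
determine their pointwise linear relations. The system turns out to be
reducible, with no condition on the supersymmetry parameter, and its solution
set contains no gauge orbit. This raises the question of whether some other
dependence of the eigenvalues on the gravitino would make them observables. We
answer it with a necessary and sufficient condition on the background. The main
step is a property of high Dirac eigenspinors that holds for an arbitrary
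metric.

Let $M$ be a connected compact spin four-manifold without boundary. In terms of
the Pauli matrices $\tau_i$ we take
\be
\g^1=\tau_1\otimes 1,\quad \g^2=\tau_2\otimes 1,\quad
\g^3=\tau_3\otimes\tau_1,\quad \g^4=\tau_3\otimes\tau_2 ,
\ee
and we write $\g^{ab}$, $\g^{abc}$ for the antisymmetrized products. A spinor
has components $\chi_{rs}$ with $r,s=\pm$, and the product $rs$ labels the two
chiralities. The conjugate spinor is $\bar\chi=\chi^TC$ with $C=\g^3\g^1$, so
that $C\g^a$ is symmetric. On ordinary commuting spinors we also use the map
\be
J\chi=\g^1\g^3\chi^*,\qquad (J\chi)_{rs}=-r\,(\chi_{-r,-s})^* .
\label{J}
\ee
It is antiunitary, anticommutes with every $\g^a$, and satisfies $J^2=-1$ and
$\bar\chi=(J\chi)^\dagger$.

The vierbein $e^a_\mu$ and the gravitino $\psi_\mu$ are smooth fields, even and
odd respectively, with values in a finite Grassmann algebra. Further generators
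may be adjoined to build gauge parameters. The part of degree zero of any
quantity is called its body, and the body $e_0$ of $e$ is a real vierbein. Local
supersymmetry acts by
\be
\delta_\e e^a_\mu=\tfrac12\bar\e\g^a\psi_\mu,\qquad
\delta_\e\psi_\mu=\DD_\mu\e,\qquad
\DD_\mu=\partial_\mu+\tfrac14\omega_{\mu ab}\g^{ab},
\label{susy}
\ee
where the connection $\omega(e,\psi)$ is the solution of
\be
\DD_\mu e^a_\nu-\DD_\nu e^a_\mu=\tfrac12\bar\psi_\mu\g^a\psi_\nu .
\label{torsion}
\ee
We put $\psi_{\mu\nu}=\DD_\mu\psi_\nu-\DD_\nu\psi_\mu$. The equations of motion
are $\g^{abc}\psi_{bc}=0$ and the Einstein equation, whose source is at least
quadratic in $\psi$. Hence $e_0$ is Ricci flat on shell. We use two standard
facts \cite{sugra}. Gauge transformations map solutions to solutions. On
solutions, the commutator of two gauge transformations is a gauge transformation
whose parameters are local expressions in the fields and in the two original
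parameters.

The Dirac operator of \cite{v1,pv} is $D=i\g^ae_a^\mu\DD_\mu$. Its body
$D_0=i\g^a\nabla_a$ is the usual Dirac operator of $e_0$. The distinct
eigenvalues $\la_n$ of $D_0$ will be called levels. Let $u^n_i$,
$i=1,\dots,m_n$, be an orthonormal basis of the $n$th eigenspace, and let
$P^0_n$ be the projector on it. Since $J$ commutes with $D_0$, every level is
degenerate. The operator $D-D_0$ is nilpotent, so the expansion of $(z-D)^{-1}$
in its powers terminates. The residue at $z=\la_n$ is a projector $P_n$ that
commutes with $D$. It has a smooth kernel, because each term of the residue
contains a factor $P_n^0$. The operator $W=P_nP^0_n+(1-P_n)(1-P^0_n)$ has body
$1$ and satisfies $P_nW=WP^0_n$. Therefore
\be
P_n(x,y)=\sum_i\chi^n_i(x)\tilde\chi^n_i(y),\qquad
\chi^n_i=Wu^n_i,\qquad \tilde\chi^n_i=u^{n\dagger}_iW^{-1},
\ee
where integrals are taken with the volume element of $e_0$. The eigenvalues of
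$D$ at level $n$ are those of the finite matrix
$\int\tilde\chi^n_iD\chi^n_j$. Their mean is
\be
\bar\la_n(e,\psi)=m_n^{-1}\,{\rm Tr}\,(P_nD).
\ee

We can now write the constraints. Let $X$ be the generator of a gauge
transformation on spinor fields. For diffeomorphisms and rotations it is
$X=\xi^\mu\partial_\mu+\frac14\theta_{ab}\g^{ab}$. For supersymmetry $X=0$, since
the eigenspinors are taken to be inert \cite{v1,v2}. The primaries and the
secondaries are, respectively,
\be
\int\tilde\chi^n_i\,(\delta D-[X,D])\,\chi^n_j=0,\qquad
(\delta D-[X,D])\,\chi^n_j=0 .
\label{def}
\ee
For an eigenspinor $\chi$ with eigenvalue $\la$, these are the equations
$\langle\chi|\delta D|\chi\rangle=0$ and $\delta D\chi=(\la-D)\delta\chi$ from
which the constraints of \cite{v1,v2,pv} were derived. Those papers display only
the diagonal primaries. We keep the whole matrix, because the first order shifts
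of a degenerate level depend on all its entries. The secondaries, imposed on any
one basis, imply the whole matrix anyway.

For diffeomorphisms and rotations the covariance of $D$ gives $\delta D=[X,D]$,
as it does in pure gravity \cite{lr}. The corresponding equations in (\ref{def})
are therefore identities. These are the constraints called $\Sigma$, $\Theta$,
${\cal C}_1$ and ${\cal C}_2$ in \cite{pv}. The expressions printed there keep
only the transport term of the Lie derivative, and $\Theta_{ab}$ is not
antisymmetrized. We use the complete transformations, which are the gauge
symmetries of the theory.

To treat supersymmetry, put $w_{cab}=e_c^\mu\delta_\e\omega_{\mu ab}$ and vary
(\ref{torsion}). The derivatives of $\e$ cancel because
$\bar\psi_\mu\g^a\DD_\nu\e=-\overline{\DD_\nu\e}\,\g^a\psi_\mu$. What remains is
the familiar relation $w_{cab}-w_{bac}=-\frac12\bar\e\g_a\psi_{cb}$, which gives
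\be
w_{cab}\g^{cab}=\tfrac14(\bar\e\g_a\psi_{bc})\g^{abc},\qquad
w^a{}_{ab}=-\tfrac12\bar\e\g^a\psi_{ab}.
\ee
We also have $\delta_\e e_a^\mu=-\frac12(\bar\e\g^b\psi_a)e_b^\mu$ and
$\g^c\g^{ab}=\g^{cab}+\delta^{ca}\g^b-\delta^{cb}\g^a$. Thus, exactly,
\be
\delta_\e D=-\tfrac i2(\bar\e\g^b\psi_a)\g^a\DD_b
+\tfrac i{16}(\bar\e\g_a\psi_{bc})\g^{abc}
-\tfrac i4(\bar\e\g^a\psi_{ab})\g^b .
\label{dD}
\ee
Since $\e$ is arbitrary and appears without derivatives, the supersymmetric
constraints are the pointwise equations $S^n_j=0$ and $\Phi^n_{ij}=0$, where
\begin{align}
S^n_j&=i\g^a\DD^b\chi^n_j\otimes\g_b\psi_a
-\tfrac i8\g^{abc}\chi^n_j\otimes\g_a\psi_{bc}
+\tfrac i2\g^b\chi^n_j\otimes\g^a\psi_{ab},\label{S}\\
\Phi^n_{ij}&=(\tilde\chi^n_i\otimes1)\,S^n_j .\label{Phi}
\end{align}
The gravitino equation implies $\g_{[a}\psi_{bc]}=0$ and $\g^a\psi_{ab}=0$. The
first follows from $\g^{abc}=\pm\varepsilon^{abcd}\g_5\g_d$. For the second,
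contract the equation with $\g_a$ to get $\g^{bc}\psi_{bc}=0$, and then expand
$\g^a\g^{bc}$. So on shell the constraints are algebraic in $\psi$, once the
eigenspinors are given:
\be
S^n_j=i\g^a\DD^b\chi^n_j\otimes\g_b\psi_a,\qquad
\Phi^n_{ij}=(\tilde\chi^n_i\,i\g^a\DD^b\chi^n_j)\,\g_b\psi_a .
\label{onshell}
\ee

We start the analysis of the primaries with a model problem on flat
$\mathbb R^4$, in which all spinors are commuting. Let $\psi_a$ be four constant
spinors such that
\be
x^a\psi_a=0,\quad x\in\mathbb R^4\qquad\Longrightarrow\qquad x^1=x^2=0 .
\label{rank}
\ee
Let $\chi\neq0$ be a smooth spinor field that obeys, for a real $\mu\ne0$,
\be
i\g^a\partial_a\chi=\mu\chi,\qquad \int(1+|y|)^{-5}|\chi|^2\,d^4y<\infty .
\label{flat}
\ee
The complex span $V$ of $\chi$ and $J\chi$ is invariant under $J$, and all its
elements obey (\ref{flat}). Suppose that
\be
(\zeta^\dagger\g^a\partial^b\zeta)\,\g_b\psi_a=0\qquad\mbox{for all }\zeta\in V .
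\label{flatc}
\ee
We are going to show that $\chi$ does not depend on $y^3$ and $y^4$.

Replacing $\zeta$ by $J\zeta$ turns $\zeta^\dagger\g^a\partial^b\zeta$ into minus
its complex conjugate. If we subtract the two equations (\ref{flatc}), we get
\be
\g^b\partial_b(j^a\psi_a)=0,\qquad j^a=\zeta^\dagger\g^a\zeta .
\ee
So $h=j^a\psi_a$ is harmonic, and it satisfies the interior estimate
$|\partial h(y)|\le cR^{-5}\int_{|z-y|\le R}|h|$. The function $(1+|z|)^{-5}|h|$
is integrable by (\ref{flat}). By dominated convergence the bound tends to zero
as $R\to\infty$, and $h$ is constant. The current $j^a$ is real, so (\ref{rank})
shows that $j^1$ and $j^2$ are constant. By polarization,
$\zeta'^\dagger\g^1\zeta$ and $\zeta'^\dagger\g^2\zeta$ are constant for all
$\zeta,\zeta'\in V$. Taking $\zeta'=J\zeta$, we find that
\be
Q(\zeta)=\tfrac14\,\bar\zeta(\g^1-i\g^2)\zeta=\zeta_{++}\,\zeta_{+-}
\label{Q}
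\ee
is independent of $y$. Moreover, each component of $\zeta$ is a tempered solution
of $(\partial^2+\mu^2)f=0$, so its Fourier transform is supported on the sphere
$|k|=|\mu|$. By the Paley--Wiener--Schwartz theorem \cite{hor} it extends to an
entire function on $\mathbb C^4$, bounded by $c(1+|z|)^Ne^{|\mu||{\rm Im}\,z|}$.

The quadratic form $Q$ cannot vanish identically on $V$. If it did, each
$\zeta\in V$ would have $\zeta_{++}\equiv0$ or $\zeta_{+-}\equiv0$. A vector
space is not the union of two proper subspaces, so for one value of $s$ we would
have $\zeta_{+s}\equiv0$ on all of $V$. Applying this to $J\zeta$ gives
$\zeta_{-,-s}\equiv0$ as well. Then $\chi$ would have definite chirality, which
is impossible for $\mu\neq0$.

Take $\zeta$ with $Q(\zeta)\neq0$. By (\ref{Q}), the entire function $\zeta_{++}$
has no zeros in $\mathbb C^4$. Its logarithm is entire, with real part at most
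$c(1+|z|)$, and so it is affine by the Borel--Carath\'eodory inequality. The
polynomial bound on $\mathbb R^4$ then gives
\be
\zeta_{++}\propto e^{ik\cdot y},\qquad \zeta_{+-}\propto e^{-ik\cdot y},
\label{waves}
\ee
with $k$ real and $|k|=|\mu|$. If also $Q(\zeta')\neq0$, then
$Q(\zeta+\kappa\zeta')\ne0$ for small $\kappa$. Hence
$\zeta_{++}+\kappa\zeta'_{++}$ is a single plane wave, and $\zeta'$ has the same
$k$. Such elements span $V$, so (\ref{waves}) holds on all of $V$. Applying it to
$\chi$ and to $J\chi$, we obtain
\be
\chi=v_+e^{ik\cdot y}+v_-e^{-ik\cdot y},
\ee
where the constant spinor $v_\pm$ has only components with $s=\pm$. The Dirac
equation reads $k_a\g^av_\pm=\mp\mu v_\pm$. The matrices $\g^1,\g^2$ preserve $s$
and $\g^3,\g^4$ reverse it, so $(k_3\g^3+k_4\g^4)v_\pm=0$. This forces
$k_3=k_4=0$, and we have shown the following.

\res{A}{Equations (\ref{rank}), (\ref{flat}) and (\ref{flatc}) imply
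$\partial_3\chi=\partial_4\chi=0$.}

We now return to $M$, with an arbitrary real vierbein $e_0$. Let $\psi_a$ be a
smooth commuting spinor-valued one-form on an open set $U$. Suppose that there
are constants $K$ and $\Lambda$ such that every eigenspinor $u$ of $D_0$ with
$|\la|>\Lambda$ satisfies
\be
\big|(u^\dagger\g^a\nabla^bu)\,\g_b\psi_a\big|\le K|u|^2\qquad\mbox{on }U .
\label{hyp}
\ee
We claim that $\psi=0$. Below, $\sum$ runs over the basis $u=u^n_i$, with
$\la=\la_n$. The short time expansion of the heat kernel holds uniformly with all
its derivatives \cite{bgv}, and on the diagonal it gives
\begin{align}
\sum e^{-t\la^2}\,u\,u^\dagger&=(4\pi t)^{-2}\,(1+O(t)),\label{heat0}\\
\sum e^{-t\la^2}\,\nabla_au\,(\nabla_bu)^\dagger
&=(4\pi t)^{-2}(2t)^{-1}\,(\delta_{ab}+O(t)).\label{heat1}
\end{align}
The Dirac equation implies
$\la\,u^\dagger i\g^a\nabla^bu=(\nabla_cu)^\dagger\g^c\g^a\nabla^bu$. From
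(\ref{heat1}) we then get
\be
\sum\la e^{-t\la^2}(u^\dagger i\g^a\nabla^bu)\,\g_b\psi_a
=\frac{\g^a\psi_a}{8\pi^2t^3}+O(t^{-2}).
\ee
The left side is $O(t^{-5/2})$ by (\ref{hyp}), (\ref{heat0}) and the inequality
$|\la|e^{-t\la^2}\le t^{-1/2}e^{-t\la^2/2}$. Therefore $\g^a\psi_a=0$ on $U$.

Assume that $\psi(x_0)\neq0$ at some $x_0\in U$. The real linear map
$x\mapsto x^a\psi_a(x_0)$ cannot have rank one. Indeed, in that case
$\psi_a=p_a\rho$ with $p\neq0$ real and $\rho\neq0$, and then
$\g^a\psi_a=p_a\g^a\rho\neq0$. The rank is thus at least two, and we can choose
the frame at $x_0$ so that (\ref{rank}) holds.

Next we select eigenspinors that oscillate in the third direction at $x_0$.
Karamata's theorem \cite{bgv} says that a positive measure on $[0,\infty)$ whose
Laplace transform behaves like $ct^{-3}$ as $t\to0$ has mass asymptotic to
$cT^3/6$ on $[0,T]$. We apply it to (\ref{heat1}), and we use (\ref{heat0}) with
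$t=(2L)^{-2}$. For large $L$ this gives
\be
\sum_{L<|\la|\le2L}|\nabla_3u(x_0)|^2\ge c_1L^6,\qquad
\sup_{x\in M}\sum_{|\la|\le2L}|u(x)|^2\le c_2L^4 ,
\label{weyl}
\ee
with positive constants independent of $L$. Define
\be
\|u\|_L^2=L^4\int_M\big(1+L\,{\rm dist}(x,x_0)\big)^{-5}|u|^2 .
\ee
The integral of the weight, including the factor $L^4$, is bounded uniformly in
$L$. Hence $\sum_{|\la|\le2L}\|u\|^2_L\le c_3L^4$. Comparing with (\ref{weyl}), we
find for every large $L$ an eigenspinor $u_L$ which, after normalization,
satisfies
\be
L<|\la|\le2L,\qquad \|u_L\|_L=1,\qquad
L^{-2}|\nabla_3u_L(x_0)|^2\ge c_1/c_3 .
\label{select}
\ee

We rescale $u_L$ to its wavelength, a standard device in the study of
eigenfunctions \cite{zel}. In normal coordinates and a radially parallel frame at
$x_0$, put $\chi_L(y)=u_L(y/L)$. This is an eigenspinor, with eigenvalue $\la/L$,
of an operator whose coefficients converge smoothly on compact sets to those of
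$i\g^a\partial_a$. By (\ref{select}) the $\chi_L$ are bounded in $L^2$ on every
ball. Interior elliptic estimates then give a sequence $L\to\infty$ along which
$\la/L\to\mu$ and $\chi_L\to\chi$ smoothly on compact sets. Here
$1\le|\mu|\le2$. The limit obeys (\ref{flat}) by Fatou's lemma, and
$\partial_3\chi(0)\ne0$ by (\ref{select}). Every complex combination of $u_L$ and
$Ju_L$ is an eigenspinor with the same eigenvalue, and so it obeys (\ref{hyp}).
Dividing that inequality by $L$ and passing to the limit, we obtain (\ref{flatc})
with $\psi_a=\psi_a(x_0)$. This contradicts (A), and the claim is proved.

\res{B}{For any metric on $M$, the inequality (\ref{hyp}) implies $\psi=0$ on $U$.}

The primaries can now be solved. Let $(e,\psi)$ be any Grassmann-valued
configuration. Assume that $\Phi^n_{ij}=0$ on an open set $U$, for all $i,j$ and
all but finitely many $n$. If $\psi\not\equiv0$ on $U$, choose a Grassmann
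monomial of lowest degree whose coefficient $\psi^0$ in $\psi$ does not vanish
identically on $U$. Every term of (\ref{Phi}) contains $\psi$ or one of its
derivatives. The coefficient of this monomial in $\Phi^n_{ij}$ is therefore found
by replacing $\psi$ with $\psi^0$ and every other factor with its body. In the
last two terms of (\ref{S}) the eigenspinor is not differentiated. It follows
that $\psi^0$ obeys (\ref{hyp}) on each relatively compact open subset of $U$,
with $K$ independent of the level. By (B) we get $\psi^0=0$ on $U$, a
contradiction. Conversely, (\ref{S}) and (\ref{Phi}) vanish on $U$ if $\psi$
does. This gives our first result.

\res{I}{The bosonic constraints are identities. On or off shell, the
supersymmetric primaries of all but finitely many levels hold on an open set if
and only if $\psi=0$ on that set.}

Let us determine the linear relations among the primaries on a solution of the
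equations of motion. By (\ref{onshell}) we can write
$\Phi^n_{ij}={\sf M}^n_{ij}\psi$ and $S^n_j={\sf S}^n_j\psi$. Here
${\sf M}^n_{ij}(x)$ and ${\sf S}^n_j(x)$ are linear maps acting on the sixteen
components of $\psi(x)$. By a scalar primary we mean $\rho^\dagger\Phi^n_{ij}$,
where $\rho$ is an eigenspinor of $D_0$. The values of these $\rho$ span every
fibre, by (\ref{heat0}).

Fix $\Lambda$ and consider the bodies of the rows $\rho^\dagger{\sf M}^n_{ij}(x)$
with $|\la_n|>\Lambda$. Let $q$ be the maximum over $x\in M$ of the dimension of
their span, and choose $q$ rows that are independent at some point. They remain
independent near that point, and by maximality they span all the other rows
there. If $q<16$, their common kernel is locally a nonzero smooth bundle. A
nonzero section of it would obey (\ref{hyp}) with $K=0$, against (B). So $q=16$.
Collect the sixteen chosen scalar primaries in a column
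\be
F={\sf F}\,\psi .
\ee
A Ricci flat metric is real analytic in harmonic coordinates \cite{dk}, and its
eigenspinors are then analytic by ellipticity. Thus the determinant of the body
of ${\sf F}$ is analytic and not identically zero. It is nonzero on an open dense
set $\Omega\subset M$. A Grassmann-valued matrix with invertible body is
invertible, so on $\Omega$ we have the exact relations
\be
\psi={\sf F}^{-1}F,\qquad
\Phi^n_{ij}={\sf M}^n_{ij}\,{\sf F}^{-1}F,\qquad
S^n_j={\sf S}^n_j\,{\sf F}^{-1}F
\label{rel}
\ee
for all $n,i,j$. The components of $F(x)$ are independent linear functions of
$\psi(x)$. The field equations do not restrict this value, since
$(e_0,\vt\nabla_\mu\eta)$ is a solution for any spinor $\eta$ and any generator
$\vt$. Any pointwise linear relation among the constraints that holds identically
in $\psi(x)$ becomes, by (\ref{rel}), a relation among the components of $F$, and
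is then trivial. In this sense (\ref{rel}) contains all such relations.

If $e_0$ has a parallel spinor, a single level is enough. In this case one of the
two half-spin bundles has a parallel orthonormal frame $\eta_1$,
$\eta_2=J\eta_1$. On that bundle $D_0^2=\nabla^*\nabla$ acts componentwise. For
any level $\la\ne0$ there is therefore a real function $f\ne0$ with
$-\nabla^2f=\la^2f$. Writing $\g(df)=\g^c\partial_cf$, we get two orthogonal
eigenspinors of this level,
\be
u_i=f\eta_i+i\la^{-1}\g(df)\eta_i,\qquad i=1,2 .
\ee
The function $f$ has mean zero. Hopf's boundary lemma, applied to a ball in
$\{f>0\}$ that touches the nodal set, gives a point where $f=0$ and $df\neq0$. At
this point chirality leaves only one term:
\be
(u_i^\dagger\,i\g^a\nabla^bu_j)\,\g_b\psi_a
=\la^{-1}\big(\eta_i^\dagger\g(df)\g^a\eta_j\big)\,\g(df)\psi_a .
\label{nodal}
\ee
The four matrices $\g(df)\g^a$ form a basis of the endomorphisms of the half-spin
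space, and $\g(df)$ is invertible. So the sixteen expressions (\ref{nodal}) vanish
only for $\psi=0$. They provide a matrix ${\sf F}$ with invertible body at one
point, and we continue as before. We have obtained the second result.

\res{II}{On every solution there are sixteen scalar primaries that are linearly
independent on an open dense set. On that set they generate all the primaries and
secondaries through (\ref{rel}). They can be taken from levels above any given
bound. If $e_0$ has a parallel spinor, they can all be taken from any one nonzero
level.}

Two consequences should be pointed out. The first concerns the BRST treatment
\cite{ht} proposed in \cite{pv}. The primaries are reducible, with infinitely
many relations, and no equation for $\e$ is needed for this. Since $\Omega$ is
dense, the sixteen equations $F=0$ are equivalent to $\psi=0$ on all of $M$.

The second is that this solution set is not gauge invariant. In fact the failure
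already occurs for the mean of one level. From $P_n^2=P_n$ one gets
${\rm Tr}(\delta P_n\,D)=0$, and hence
\be
\delta_\e\bar\la_n=-\frac1{2m_n}\int\bar\e\,\sum_i\Phi^n_{ii}.
\ee
Take any solution and transform it with the parameter $\vt\eta$, where $\vt$ is a
new generator. At the transformed solution, the coefficient of the monomial $\vt$
in $\sum_i\Phi^n_{ii}$ is
\be
T^{ab}\g_b\nabla_a\eta,\qquad
T^{ab}=\sum_iu^{n\dagger}_i\,i\g^a\nabla^bu^n_i .
\ee
The value of $\nabla_a\eta$ at a point is arbitrary, so this vanishes for all
$\eta$ only if $T^{ab}=0$. But $T^a{}_a=\la_n\sum_i|u^n_i|^2$. Therefore, if
$\la_n\neq0$, the function $\bar\la_n$ is not constant on any gauge orbit of
solutions. No restriction of the covariant phase space can make it an observable.
This applies also to the flat backgrounds singled out in \cite{v2}.

We turn to the secondaries. They imply the primaries by (\ref{Phi}), so (I) shows
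that their general solution is again $\psi=0$. Their linear relations on $\Omega$
are contained in (\ref{rel}). For them one can also remove the restriction to
$\Omega$. Suppose that, at some point $x$, a value $\psi_a$ is annihilated by the
bodies of all the maps ${\sf S}^n_j(x)$. For any spinor $\rho$, the matrices
$B^b=(\rho^\dagger\g^b\psi_a)\g^a$ then satisfy $B^b\nabla_bu(x)=0$ for every
eigenspinor $u$. The leading term of (\ref{heat1}) gives
$\sum_b{\rm tr}\,B^bB^{b\dagger}=0$, whence $\psi_a=0$. So near every point some
sixteen components of the secondaries can be solved for $\psi$. Compactness and a
partition of unity now give the third result.

\res{III}{The secondaries hold if and only if $\psi=0$. On every solution, $\psi$
and all the constraints are linear combinations of finitely many secondaries,
with coefficients that are smooth on all of $M$.}

It remains to see whether the eigenvalues can be modified so that no constraint
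is needed. Fix a Ricci flat body $e_0$ and a level $\la_n\neq0$. By a completion
of this level we mean a gauge invariant function on the solutions with body $e_0$
that differs from $\bar\la_n(e,0)$ by terms at least quadratic in $\psi$. These
terms may be nonlocal. The only property we require of them is that they vanish
when $\psi$ is proportional to a single Grassmann generator. The definition thus
covers every way of adding gravitino bilinears and higher terms to the Dirac
operator.

Suppose first that $e_0$ has a parallel spinor $\eta$, of unit length. Consider
\be
e=e_0,\qquad \psi_\mu=\vt_1\g_\mu J\eta .
\ee
This is an exact solution, because $\psi$ is parallel and all its bilinears
vanish. Parallel spinors are known to relate gravitino zero modes to deformations
of the metric \cite{hp}, and here the deformation is a change of scale. The
transformation with $\e=\vt_2\eta$ leaves $\psi$ unchanged. Since
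$\bar\eta J\eta=1$, it gives
\be
e'^{\,a}_\mu=\big(1+\tfrac12\vt_2\vt_1\big)e^a_\mu
+\tfrac12\vt_2\vt_1\,(\bar\eta\g^{ab}J\eta)\,e_{b\mu}.
\ee
The last term is a rotation, so $\bar\la_n(e',0)=(1-\frac12\vt_2\vt_1)\la_n$. The
gravitino terms of a completion vanish on both solutions. A completion would
therefore take different values at two gauge equivalent points, and so none
exists.

Suppose next that $e_0$ has no parallel spinor. Since $D_0^2=\nabla^*\nabla$, the
operator $\g^a\nabla_a$ is then invertible on smooth spinors. We dress the fields
in the manner of Dirac \cite{dirac}, using the condition
$G(\phi)\equiv\g^ae_a^\mu\psi_\mu=0$, where $\phi=(e,\psi)$. Fran\c cois and Ravera
used this condition to build fields that are invariant to first order \cite{fr}.
We need the construction to all orders.

For an odd spinor $\e$, let $\phi_t$ be the flow of $\delta_\e$ starting at
$\phi$. It exists and is polynomial in $t$, because each step of the Picard
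iteration raises the Grassmann degree. We have
\be
G(\phi_1)=G(\phi)+\g^a\nabla_a\e+N(\phi,\e),
\ee
where each term of $N$ contains $\e$ and at least one other nilpotent factor. A
change of $\e$ in degree $d$ thus changes $N$ only in degrees higher than $d$. It
follows that $G(\phi_1)=0$ has a unique solution $\e(\phi)$, which is found degree
by degree. Let $\hat\phi=(\hat e,\hat\psi)$ be the corresponding value of
$\phi_1$. Up to terms of higher Grassmann degree,
\be
\e=-(\g^a\nabla_a)^{-1}\g^b\psi_b,\qquad
\hat e^a_\mu=e^a_\mu+\tfrac12\bar\e\g^a\psi_\mu+\tfrac14\bar\e\g^a\nabla_\mu\e .
\ee
We define
\be
\hat D(\phi)=D(\hat\phi),\qquad \hat\la_n(\phi)=\bar\la_n(\hat\phi).
\label{hat}
\ee
If $\psi$ is proportional to one generator, so are $\e$ and $\hat\psi$, and then
$\hat\la_n=\bar\la_n(e,0)$. The uniqueness of $\e(\phi)$ makes the construction
covariant under diffeomorphisms and rotations.

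To check supersymmetry, write $R_\alpha(\phi)$ for the gauge variation with a
general set of parameters $\alpha$, and $R'_\alpha$ for its derivative with
respect to $\phi$. The closure of the algebra on solutions reads
\be
R'_\e R_\alpha-R'_\alpha R_\e=R_{c(\alpha,\e)},
\label{closure}
\ee
where $c$ is linear in each parameter and may depend on the fields. Vary a
solution $\phi$ by a supersymmetry $R_{\alpha_0}$, and let $\beta$ be the induced
change of $\e(\phi)$. The change $Y_t$ of $\phi_t$ obeys
\be
\frac{dY_t}{dt}=R'_\e Y_t+R_\beta,\qquad Y_0=R_{\alpha_0}(\phi),
\label{Y}
\ee
with all coefficients evaluated at $\phi_t$. Let $\alpha_t$ solve
$d\alpha_t/dt=c(\alpha_t,\e)+\beta$ with initial value $\alpha_0$. Both linear
equations have unique solutions, again because $\e$ raises the degree. By
(\ref{closure}), $R_{\alpha_t}(\phi_t)$ solves (\ref{Y}). Hence the change of
$\hat\phi$ is the gauge variation $R_{\alpha_1}(\hat\phi)$.

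This variation must preserve $G=0$. Diffeomorphisms and rotations do so by
covariance. The supersymmetry parameter $\e_1$ contained in $\alpha_1$ therefore
satisfies $\delta_{\e_1}G=0$. The part of $\e_1$ of lowest degree is then
annihilated by $\g^a\nabla_a$, so $\e_1=0$. Thus $\alpha_1$ is purely bosonic and
$\delta\hat D=[X,\hat D]$. Consequently the characteristic polynomial of $\hat D$
on every level is invariant, and $\hat\la_n$ is a completion.

A compact four-manifold with a parallel spinor is hyperk\"ahler. It is therefore a
K3 surface or a flat torus \cite{besse}, the latter with its periodic spin
structure. Conversely, both of these carry parallel spinors. We arrive at the
last result.

\res{IV}{A nonzero level has a completion if and only if $e_0$ has no parallel
spinor. On K3 and on the periodic flat torus no nonzero level has one. On every
other Ricci flat background, (\ref{hat}) completes all the levels at once, to all
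orders in the gravitino and with no constraints.}

In summary, the constraints that express the invariance of Dirac eigenvalues in
N=1 D=4 Euclidean supergravity have $\psi=0$ as their general solution, and their
linear dependency is given by (\ref{rel}). Results (I) and (II) concern the
operator with the full connection (\ref{torsion}) and the full matrix of
primaries of each level. We have not classified the solutions of weaker systems,
such as the traces $\sum_i\Phi^n_{ii}=0$ alone, although we have seen that none of
these traces vanishes on a whole gauge orbit when $\la_n\neq0$. Result (IV) does
not depend on either choice. It shows that the Dirac spectrum extends to a set of
observables of supergravity precisely on the backgrounds that preserve no
supersymmetry.

\end{document}
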